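\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\title{Sets with small sum: the exact range of stability\\ in Ruzsa's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ruzsa bounded $\lambda(A+B)$ from below in terms of $\lambda(A)$, $\lambda(B)$ and the diameter of $B$. De Roton described the critical sets, and Riblet showed that her description is stable in a very small neighbourhood of equality. We find the exact range of this stability, for every ratio $\lambda(A)/\lambda(B)\ge1$. Our bound on the excess, our condition on the diameter and our two covering estimates are all best possible.
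\end{abstract}

\section{Introduction and results}

Nonempty compact sets of reals satisfy $\lambda(A+B)\ge\lambda(A)+\lambda(B)$, where $\lambda$ is Lebesgue measure. Much more is true when $B$ has large diameter.

Throughout, $A$ and $B$ are compact subsets of $\R$ of positive measures $a$ and $b$, and $D_B$ is the diameter of $B$. We define an integer $K\ge1$ and real numbers $\delta\in[0,1)$ and $\eps$ by
\begin{equation}\label{def}
\frac ab=\frac{K(K-1)}2+K\delta,\qquad \lambda(A+B)=a+(K+\delta+\eps)b .
\end{equation}
For $b_+,b_-\ge0$ we put
\[
B^*=[0,b_+]\cup[D_B-b_-,D_B],\qquad
A_0=\bigcup_{k=1}^K\big[(k-1)(D_B-b_-),\ (k-1)D_B+(K-k)b_++\delta b\big].
\]
The starting point is the following inequality \cite{Ru}.

\begin{theorem}[Ruzsa]\label{ruzsa}
We have $\lambda(A+B)\ge a+\min\big(D_B,(K+\delta)b\big)$.
\end{theorem}

The critical sets were found in \cite{dR}. We quote the case $\delta>0$; Section \ref{opt} contains a second family for $\delta=0$.

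\begin{theorem}[de Roton]
If $\delta>0$, $\eps=0$ and $(K+\delta)b<D_B$, then $A$ and $B$ are translates of $A_0$ and $B^*$, for some $b_+,b_-$ with $b_++b_-=b$.
\end{theorem}

The closest earlier work is the stability theorem of \cite{Ri}, which we state as in its arXiv version.

\begin{theorem}[Riblet]\label{riblet}
Let $\rho_0=3.1\times10^{-1549}$. Suppose that $b\le\lambda(A\bmod D_B)$,
\[
0<\eps<\min\Big(\Big(\frac{\delta}{3K}\Big)^3,\frac{1-\delta}{K^3\log K},\frac{\rho_0}{Kb}\Big)
\quad\text{and}\quad\big(K+\delta+(K^2\log K+12)\eps\big)b<D_B .
\]
Then, for some $b_+,b_-$ with $b_++b_-\le(1+\eps)b$, the sets $A$ and $B$ lie in translates of $A_0+[0,\eps b]$ and $B^*$.
\end{theorem}

Our main result is the optimal form of this theorem.

\begin{theorem}\label{main}
Suppose that $a\ge b$, that is, $K\ge2$. Suppose also that
\begin{equation}\label{H1}
0\le\eps<\min\Big(\frac{\delta}{K-1},\frac{1-\delta}{K+1}\Big)
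\end{equation}
and
\begin{equation}\label{H2}
\Big(K+\delta+\frac{K+3}{K+1}\,\eps\Big)b<D_B .
\end{equation}
Then there are $b_+,b_-\ge0$ with
\begin{equation}\label{C1}
b_++b_-\le\Big(1+\frac{2\eps}{K+1}\Big)b
\end{equation}
such that $B$ lies in a translate of $B^*$ and $A$ lies in a translate of $A_0+[0,\eps b]$.
\end{theorem}

\begin{remark}
For every $K\ge2$ and every $\delta$, the conclusion can fail when $\eps$ equals the minimum in \eqref{H1}. For every $\eps>0$ allowed by \eqref{H1}, it can fail when \eqref{H2} is an equality. Neither \eqref{C1} nor the interval $[0,\eps b]$ can be reduced. The examples are in Section \ref{opt}.
\end{remark}

Beyond \eqref{H1} the number of intervals of $A$ may change, but the description of $B$ survives much longer. Put
\[
R=\min_{m\ge1}\Big(\frac{2a}m+\frac{(m+2)b}3\Big),
\]
where $m$ runs over the integers.

\begin{theorem}\label{second}
Suppose that $a\ge b$, that $r=\lambda(A+B)-a$ satisfies $r<R$, and that $D_B\ge\max(3r,140b)$. Then $B$ lies in a translate of $B^*$, where
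\[
b_++b_-\le(1+\eps)b\qquad\text{and}\qquad \sqrt a+\sqrt{(b_++b_-)/2}\le\sqrt{\lambda(A+B)} .
\]
The threshold $R$ is best possible.
\end{theorem}

The condition $r<R$ allows $\eps$ up to $(2/\sqrt3-1)K+O(1)$. For $A=B$ it reads $\lambda(A+A)<\frac{10}3\lambda(A)$, the threshold familiar from Freiman's problem on sets of doubling slightly above $3$.

The constant $\rho_0$ in Theorem \ref{riblet} comes from an inverse theorem of Candela and de Roton \cite{CdR} in the circle $\T=\R/\Z$. Grynkiewicz \cite{Gr3} has since proved the $3k-4$ theorem modulo a prime under the ideal density condition, when the excess is at most about $1/100$ of the smaller summand. This does not affect the first two bounds on $\eps$ in Theorem \ref{riblet}, and we need the ratio $1/6$. We therefore prove the following auxiliary statement. Here $\mu$ is Haar measure on $\T$ and $nX=\{nx:x\in X\}$.

\begin{proposition}\label{circle}
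Let $X,Y\subseteq\T$ be closed, with $\mu(Y)\le1/2$ and $\mu(X+Y)=\mu(X)+\mu(Y)+\rho$, where $0\le\rho<\min(\mu(X),1-\mu(X+Y))$. Assume one of the following:
\begin{itemize}
\item[(a)] $\rho<\min(\mu(Y)/6,\,1/16)$;
\item[(b)] $\rho<\min(\mu(Y)/3,\,1/400)$;
\item[(c)] $\rho<\mu(Y)/4$, and $n_0Y$ lies in an arc of length less than $1/2$ for some integer $n_0\ge1$.
\end{itemize}
Then there are an integer $n\ge1$ and closed arcs $I\supseteq nX$ and $J\supseteq nY$ with $\mu(I)\le\mu(X)+\rho$ and $\mu(J)\le\mu(Y)+\rho$.
\end{proposition}

\section{Proof of Theorem \ref{main}}

Like the proofs in \cite{dR} and \cite{Ri}, ours has three steps. We first cut $A$ into layers modulo $D_B$, following Ruzsa. We then show that $B$ is close to an interval modulo $D_B$. For this we apply the inverse theorem to a layer of least excess, instead of to all the layers. Finally we locate $A$. Proposition \ref{circle} is proved last, in Section \ref{circleproof}.

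We use Raikov's inequality \cite{Ra}: $\mu(X+Y)\ge\min(1,\mu(X)+\mu(Y))$ for nonempty closed sets $X,Y\subseteq\T$.

\subsection{Hypotheses}

We normalise so that $\min B=0$ and $D_B=1$, and we put
\[
S=A+B,\qquad r=\lambda(S)-a,\qquad \eta=\frac{2\eps b}{K+1},\qquad f(m)=\frac am+\frac{(m+1)b}2 .
\]
The function $f$ is convex, and
\[
f(K)=(K+\delta)b,\qquad f(K-1)=f(K)+\frac{\delta b}{K-1},\qquad f(K+1)=f(K)+\frac{(1-\delta)b}{K+1}.
\]
Thus \eqref{H1} and \eqref{H2} give
\begin{equation}\label{hyp}
r<f(m)\ \text{ for every integer } m\ge1,\ m\ne K,\qquad\text{and}\qquad r+\eta<1 .
\end{equation}
Adding $(K-1)\eps<\delta$ and $(K+1)\eps<1-\delta$ gives $K\eps<1/2$. Moreover $r\ge K(1+\eps)b\ge2b+3\eta$. Hence
\begin{equation}\label{num}
K\eps<\tfrac12,\qquad \eta<\tfrac b6,\qquad \eta<\tfrac1{16},\qquad b+\eta<\tfrac12 .
\end{equation}
We also have $r<R$. Indeed $(K+\delta-\frac12)^2=2a/b+(\delta-\frac12)^2\le 9a/(4b)$ and $\eps<1/4$, so
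\[
r<\tfrac34b+\tfrac32\sqrt{ab}<\tfrac23b+\sqrt{8ab/3}\le R .
\]

\subsection{Measures modulo the diameter of $B$}

For a compact set $E\subset\R$, let $\tilde E_k$ be the closed set of points of $\T$ having at least $k$ preimages in $E$. Then $\lambda(E)=\sum_k\mu(\tilde E_k)$. Write $\tilde B=\tilde B_1$, a set of measure $b$. Let $K_A$ be the largest $k$ with $\tilde A_k\neq\varnothing$, and for $k\le K_A$ put
\[
\alpha_k=\mu(\tilde A_k),\qquad \rho_k=\mu(\tilde A_k+\tilde B)-\alpha_k-b,\qquad \gamma_k=1-\mu(\tilde A_k+\tilde B).
\]
We have $\tilde A_k+\tilde B\subseteq\tilde S_k$, and $\tilde A_k\subseteq\tilde S_{k+1}$ because $0,1\in B$. Using the first inclusion for $k\le j$ and the second for $k\ge j$, we get
\begin{equation}\label{layer}
r\ge\alpha_j+jb+\rho_1+\dots+\rho_j\qquad(1\le j\le K_A).
\end{equation}
The case $j=1$ shows that $\gamma_k\ge\gamma_1\ge1-r>0$, so $\rho_k\ge0$ by Raikov's inequality. Averaging \eqref{layer} over $j$ gives
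\begin{equation}\label{avg}
r\ge f(K_A)+\frac1{K_A}\sum_{k=1}^{K_A}(K_A+1-k)\rho_k .
\end{equation}
So far we have used only $r<1$.

By \eqref{hyp} and \eqref{avg}, $K_A=K$. Put $\sigma=\min_k\rho_k$. Then \eqref{avg} yields
\begin{equation}\label{sigma}
\sigma\le\eta<\gamma_1,\qquad \rho_1+\sigma/2\le\eps b<b/4 .
\end{equation}
Summing \eqref{layer} over $j\le K-1$ gives $(K-1)r\ge(K-1)f(K-1)-\alpha_K+\rho_1$. Since $r<f(K-1)$,
\begin{equation}\label{top}
\alpha_K>\rho_1\ge\sigma .
\end{equation}

\subsection{$B$ modulo $D_B$ is close to an interval}

\begin{lemma}\label{arcs}
There are $n\ge1$ and closed arcs $I\supseteq n\tilde A_1$ and $J\supseteq n\tilde B$ with $\mu(I)+\mu(J)<1$ and $\mu(J)<5b/4$.
\end{lemma}

\begin{proof}
Choose $k$ with $\rho_k=\sigma$. By \eqref{num}, \eqref{sigma} and \eqref{top}, Proposition \ref{circle}(a) applies to $\tilde A_k$ and $\tilde B$. It gives a map $\chi(x)=nx$ and an arc $J=y_0+[0,\beta]$ containing $\chi(\tilde B)$, where $\beta=b+h<1/2$ and $0\le h\le\sigma$.

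If $\rho_1<\gamma_1$, we can now apply Proposition \ref{circle}(c) to $\tilde A_1$ and $\tilde B$. The resulting arcs have total length at most $\alpha_1+b+2\rho_1=1-\gamma_1+\rho_1<1$, and the second has length less than $5b/4$, as required.

Assume then that $\gamma_1\le\rho_1$. It suffices to prove that $\chi(\tilde A_1)+J\ne\T$. Suppose otherwise, so that the closed set $P=\chi(\tilde A_1)+y_0$ has no gap longer than $\beta$. Put
\[
C=\T\setminus(\tilde A_1+\tilde B),\qquad E=\chi^{-1}(J)\setminus\tilde B .
\]
These sets have measures $\gamma_1$ and $h$. If $x\in\tilde A_1$, $y=\chi(x)+y_0$ and $W\subseteq[0,\beta]$, then
\[
C\cap\chi^{-1}(y+W)\subseteq x+\big(E\cap\chi^{-1}(y_0+W)\big).
\]
Consider an arc of length $\beta/2$, and let $y$ be the last point of $P$ not after its left end. Either the arc lies in $y+[0,\beta]$, or it lies in $(y+[\beta/2,\beta])\cup(y'+[0,\beta/2])$, where $y'$ is the next point of $P$. In both cases its preimage under $\chi$ meets $C$ in measure at most $h$.

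Since $\gamma_1>h$, the set $\chi(C)$ lies in no arc of length $\beta/2$. As $\beta/2<1/4$, there are $c,c'\in C$ whose images are more than $\beta/2$ apart. The arcs $\chi(c)-J$ and $\chi(c')-J$ then cover measure at least $3\beta/2$. But $\tilde A_1$ avoids both $c-\tilde B$ and $c'-\tilde B$, so
\[
b+2\rho_1\ge b+\rho_1+\gamma_1=1-\alpha_1\ge\tfrac32\beta-2h=\tfrac32b-\tfrac12h .
\]
Thus $\rho_1+h/4\ge b/4$, contradicting \eqref{sigma}.
\end{proof}

We next show that $n=1$. We use the following form of an inequality of Grynkiewicz and Serra \cite{GS}. Given reals $x_1,\dots,x_m$ and $y_1,\dots,y_\nu$ with means $\bar x$ and $\bar y$, there is a path from $(1,1)$ to $(m,\nu)$, increasing one coordinate by $1$ at each step, along which
\begin{equation}\label{path}
\sum(x_i+y_j)\ge(m+\nu-1)(\bar x+\bar y).
\end{equation}
Here is the proof. We may assume that $\bar x=\bar y=0$ and $m,\nu\ge2$. By induction, the two possible first steps lead to sums at least $y_1-\frac{\nu-1}{m-1}x_1$ and $x_1-\frac{m-1}{\nu-1}y_1$. One of these numbers is nonnegative.

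\begin{lemma}\label{one}
Suppose that $a\ge b$ and $r<R$. If closed arcs $I\supseteq n\tilde A_1$ and $J\supseteq n\tilde B$ satisfy $\mu(I)+\mu(J)<1$ and $\mu(J)<2b$, then $n=1$.
\end{lemma}

\begin{proof}
Lift $I$ and $J$ to real intervals, with $0\in J$. Call \emph{pieces} the nonempty sets among $A\cap\frac1n(i+I)$ and $B\cap\frac1n(j+J)$, for $i,j\in\Z$. Say that $A$ has $m$ pieces and $B$ has $\nu$. Sums of pieces with different values of $i+j$ are disjoint. Applying \eqref{path} to the measures of the pieces, we obtain
\begin{equation}\label{pieces}
r\ge\frac{(\nu-1)a}m+\frac{(m+\nu-1)b}\nu .
\end{equation}

Suppose that $n\ge2$. The pieces of $B$ containing $0$ and $1$ have total measure at most $\mu(J)/n<b$, so $\nu\ge3$. If $\nu=3$, then \eqref{pieces} gives $r\ge R$. If $\nu\ge4$, it gives $r\ge\frac34b+\sqrt{3ab}$. This also exceeds $R$: choosing an integer $m'$ with $m'(m'-1)\le6a/b\le m'(m'+1)$ shows that
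\[
R\le\tfrac23b+\tfrac13\sqrt{24ab+b^2}\le\tfrac23b+\tfrac53\sqrt{ab}.\qedhere
\]
\end{proof}

After shrinking $J$, we may now write $J=[-b_-,b_+]$ and
\[
B=B_0\cup(1+B_1),\qquad \{0,b_+\}\subseteq B_0\subseteq[0,b_+],\qquad\{-b_-,0\}\subseteq B_1\subseteq[-b_-,0].
\]
From now on $h=b_++b_--b$. Since $\mu(I)+\mu(J)<1$, each sum $\tilde A_k+\tilde B$ is a copy of a sum of two sets of reals, the second having diameter $b+h$. Theorem \ref{ruzsa} therefore gives
\begin{equation}\label{holes}
\rho_k\ge\min(h,\alpha_k,b).
\end{equation}
Take $k$ with $\rho_k=\sigma$. As $\sigma<\min(\alpha_k,b)$, we get $h\le\sigma\le\eta$. This is \eqref{C1}.

\subsection{Structure of $A$}

\subsubsection{The number of pieces}

With $\nu=2$, inequality \eqref{pieces} reads $r\ge f(m)$. So $A$ has exactly $K$ pieces, by \eqref{hyp}.

Their indices are consecutive. Otherwise $A$ splits into two parts with disjoint sums with $B$. Let these parts have measures $a',a''$ and $m',m''$ pieces. Applying \eqref{pieces} to each part gives
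\[
r\ge\frac{a'}{m'}+\frac{a''}{m''}+\frac{(K+2)b}2\ge f(K)+\frac b2,
\]
which is impossible because $\eps<1/4$.

After translating $A$ by an integer, we thus have $A=\bigcup_{k=1}^K(k-1+X_k)$ with $X_k\subseteq I$. Put $X_0=X_{K+1}=\varnothing$. Then
\[
\lambda(S)=\sum_{k=1}^{K+1}\lambda(T_k),\qquad\text{where}\quad T_k=(X_k+B_0)\cup(X_{k-1}+B_1).
\]
Write $x_k=\lambda(X_k)$ and $b_i=\lambda(B_i)$. The set $\tilde A_K$ is the image of $X_1\cap\dots\cap X_K$, so \eqref{top} gives $x_k>h$ for $1\le k\le K$.

Reflecting $A$ and $B$ exchanges the two ends of $B$ and preserves the form of the conclusion. We may therefore assume that $b_0\ge b/2$.

For $1\le j\le K$, put
\[
d_j=r-x_j-jb_0-(K+1-j)b_1 .
\]
Using $T_k\supseteq X_k+B_0$ for $k\le j$ and $T_k\supseteq X_{k-1}+B_1$ for $k>j$, we see that $d_j\ge0$. Moreover $\sum_jd_j=K\eps b<b/2$, and
\begin{equation}\label{xj}
x_j+d_j=(K-j)b_0+(j-1)b_1+(\delta+\eps)b .
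\end{equation}
Since $\delta>(K-1)\eps$, it follows that $x_j>b/2$ for $j<K$.

\subsubsection{The position of the pieces}

The remaining computation adapts the final refinement in \cite{Ri}. Let $[l_k,u_k]$ be the convex hull of $X_k$, and set
\[
g_k=u_k-l_k-x_k,\qquad e_k=\lambda(X_k+B_0)-x_k-b_0\ge0 .
\]
For $2\le k\le K$, set also
\[
W_k=[l_k+b_-,\,u_k+b_+],\qquad o_k=\lambda(X_{k-1}\setminus W_k).
\]
If $x\in X_{k-1}$ and $x<l_k+b_-$, then $x-b_-$ is a point of $T_k$ to the left of $X_k+B_0$. If $x\in X_{k-1}$ and $x>u_k+b_+$, then $x$ is a point of $T_k$ to the right of $X_k+B_0$. Hence $\lambda(T_k)\ge x_k+b_0+e_k+o_k$. Together with the bounds $\lambda(T_1)=x_1+b_0+e_1$ and $\lambda(T_{K+1})\ge x_K+b_1$, this gives
\begin{equation}\label{budget}
\sum_{k=1}^Ke_k+\sum_{k=2}^Ko_k\le d_K<\frac b2 .
\end{equation}

We claim that $g_k\le e_k$. Let $L=u_k-l_k$, and let $\lambda_L$ denote the measure of the image in $\R/L\Z$. Since $X_k$ contains two points at distance $L$, each class modulo $L$ that meets $X_k+B_0$ contains more points of $X_k+B_0$ than of $l_k+B_0$. By Raikov's inequality,
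\[
\lambda(X_k+B_0)\ge b_0+\lambda_L(X_k+B_0)\ge b_0+\min\big(L,\,x_k+\lambda_L(B_0)\big).
\]
If $L\le b_+$, then $\lambda_L(B_0)\ge L-h>L-x_k$, and the claim follows. If $L>b_+$, then $\lambda_L(B_0)=b_0$ and $e_k\ge\min(g_k,b_0)$. The claim follows again, because $e_k<b/2\le b_0$.

For $2\le k\le K$ we have $o_k<b/2<x_{k-1}$, so $X_{k-1}$ meets $W_k$. Consequently the two overhangs
\[
p_k=\max(0,\,u_{k-1}-u_k-b_+),\qquad q_k=\max(0,\,l_k+b_--l_{k-1})
\]
satisfy $p_k+q_k=\lambda([l_{k-1},u_{k-1}]\setminus W_k)\le o_k+g_{k-1}$. By \eqref{budget} and the claim,
\[
g_K+\sum_{k=2}^K(p_k+q_k)\le d_K .
\]

Put $w=l_K+(K-1)b_--\sum q_k$. For $1\le j\le K$, the definitions of $p_k$ and $q_k$ give
\[
l_j\ge l_K+(K-j)b_--\sum q_k=w-(j-1)b_-,\qquad u_j\le u_K+(K-j)b_++\sum p_k .
\]
Using \eqref{xj} with $j=K$, and $b_1\le b_-$, we deduce that
\[
u_j-w\le x_K+d_K-(K-1)b_-+(K-j)b_+\le(K-j)b_++(\delta+\eps)b .
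\]
Therefore $A\subseteq w+A_0+[0,\eps b]$. This proves Theorem \ref{main}, subject to Proposition \ref{circle}.

\subsection{The inverse theorem in the circle}\label{circleproof}

The notation of this section is independent of the preceding ones. We work modulo a large prime and then pass to the limit, as in \cite{CdR}. The method of Fourier bias followed by rectification is Freiman's. The idea of first adjusting the sizes of the summands appears, in isoperimetric form, in \cite{Gr3}. The inclusions used to increase the bias are of Katz--Koester type \cite{KK}; Lev and Shkredov \cite{LS} used such inclusions for the same purpose.

We need two results on finite sets $U,V\subset\Z$.
\begin{itemize}
\item[(T1)] The $3k-4$ theorem \cite[Theorem 7.1]{Gr1}. Suppose that $|U+V|=|U|+|V|+d$ with $d\le\min(|U|,|V|)-4$. Then $U$ and $V$ lie in arithmetic progressions of the same difference with at most $|U|+d+1$ and $|V|+d+1$ terms. Moreover $U+V$ contains a progression of that difference with $|U|+|V|-1$ terms.
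\item[(T2)] Grynkiewicz's theorem \cite[Corollary 1.2]{Gr2}. If $|V|\ge3$ and $\sqrt{|U+V|}<\sqrt{|U|}+\sqrt{|V|/2-1}$, then $V$ lies in a progression with at most $|U+V|-|U|+1$ terms.
\end{itemize}

\subsubsection{Changing the sizes}

Let $p$ be prime. By a \emph{trio} we mean a triple $(X,Y,Z)$ of nonempty subsets of $\Z/p\Z$ such that $0\notin X+Y+Z$ and each set has at least $d+4$ elements, where $d=p-|X|-|Y|-|Z|$ is the \emph{defect}. Note that $|X+Y|\le|X|+|Y|+d$. The trio is \emph{aligned} if, for some $u\ne0$, the sets $uX,uY,uZ$ lie in intervals with at most $|X|+d+1$, $|Y|+d+1$ and $|Z|+d+1$ elements. We write $\kappa(X)=|(X+1)\setminus X|$ for the number of maximal intervals of $X$.

\begin{lemma}\label{trio}
Let $(X,Y,Z)$ be a trio of defect $d$, with $\kappa(X),\kappa(Z)\le\kappa$.
\begin{itemize}
\item[(i)] Suppose that two of the sets, multiplied by the same $u\neq0$, lie in intervals having at most $p+1$ elements in total. Then the trio is aligned.
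\item[(ii)] Suppose that the trio is not aligned, and let $M$ be an integer with $d+4\le M\le\min(|X|,|Z|)$. Then there is a non-aligned trio $(X',Y,Z')$ of defect at most $d$, with $\kappa(X'),\kappa(Z')\le\kappa$ and $M\le|X'|<M+\kappa$.
\item[(iii)] Let $q\ge2$ be an integer. Suppose that $Y$ lies in a progression with fewer than $p/q$ terms and that $2d+4+\kappa\le(q-1)|Y|/2$. Then the trio is aligned.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Say the two sets are $X$ and $Y$. Lifting $uX$ and $uY$ to intervals of $\Z$ does not change the size of their sum, so (T1) applies. The complement of the long progression in the sum is a progression of the same difference. It has $|Z|+d+1$ terms and contains $-uZ$.

(ii) Suppose that $|X|,|Z|\ge M+\kappa$. Name these sets so that either $\kappa(X)<\kappa(Z)$, or $\kappa(X)=\kappa(Z)$ and $|X|\le|Z|$. Apply Kemperman's transform
\[
X'=X\cap(X-1),\qquad Z'=Z\cup(Z+1).
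\]
This gives a trio with $|X'|=|X|-\kappa(X)\ge M$ and $|Z'|=|Z|+\kappa(Z)$, and the numbers of intervals do not increase. Either the defect decreases, or it stays the same and $\big||X|-|Z|\big|$ increases.

The new trio, of defect $d'$, is not aligned. Otherwise $uY$ and $uZ\subseteq uZ'$ would lie in intervals with at most $p-|X'|+d'+2\le p$ elements in total, and (i) would align the old trio. Repeating the transform, we reach the required trio after finitely many steps.

(iii) Suppose not, and apply (ii) with $M=d+4$. Then $|X'+Y|<(q+1)|Y|/2$. Let $J\supseteq uY$ be an interval with fewer than $p/q$ elements. By (i), the translates $ux+J$, $x\in X'$, cover the group. A minimal subcover has at least $q+1$ members and covers each point at most twice. Hence $|X'+Y|\ge(q+1)|Y|/2$, a contradiction.
\end{proof}

\subsubsection{Passing to a prime modulus}

Let $X,Y$ be as in Proposition \ref{circle}. Let $X_p$ be the set of residues $k$ such that $k/p$ is within $1/p$ of $X$, and define $Y_p$ likewise. Let $Z_p$ be the complement of $-(X_p+Y_p)$. By compactness, as $p\to\infty$, the densities of $X_p,Y_p,Z_p$ tend to $\mu(X)$, $\mu(Y)$, $1-\mu(X+Y)$, and each of these sets consists of $o(p)$ intervals. For large $p$ they form a trio of defect $(\rho+o(1))p$.

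It suffices to prove that this trio is aligned for all large $p$. Indeed, let $u_p\in[1,p/2]$ be a multiplier that aligns it, and put $\ell=\mu(Y)+\rho$. We have $\ell\le2/3$ and $\rho\le\ell/4$. Writing $\widehat E(\xi)=\sum_{k\in E}e^{2\pi i\xi k/p}$, we get
\[
\liminf\frac{|\widehat{Y_p}(u_p)|}p\ge\frac{\sin\pi\ell}\pi-\rho>0 .
\]
The step functions associated with $Y_p$ converge to $1_Y$ in $L^1(\T)$. So the Riemann--Lebesgue lemma shows that $u_p$ is bounded. Along a subsequence, $u_p$ is a constant $n$ and the intervals converge to the required arcs.

In case (c), the trio is aligned by Lemma \ref{trio}(iii) with $q=2$.

In the other cases, suppose that it is not aligned for infinitely many $p$. Put $t=6$ in case (a) and $t=3$ in case (b). Fix $\tau>\rho$ smaller than $\mu(X)$, $1-\mu(X+Y)$ and $\mu(Y)/t$, and also smaller than $1/16$ in case (a) and $1/400$ in case (b).

By Lemma \ref{trio}(ii) there is a non-aligned trio $(V,Y_p,Z')$ with $M:=|V|=(\tau+o(1))p$. Its other two sets have at least $tM$ elements, since $\mu(Y)\le1/2$ and $8\tau<1/2$. Applying the lemma again, this time keeping $V$, we obtain a non-aligned trio $(U^*,V,W)$ with $tM\le|U^*|\le tM+o(p)$. Its defect is at most $(\rho+o(1))p$, and each of its sets consists of $o(p)$ intervals. By Lemma \ref{trio}(iii) with $q=5$, we reach a contradiction once we prove that
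\begin{equation}\label{goal}
V\text{ lies in a progression with fewer than }p/5\text{ terms.}
\end{equation}
Choose $U\subseteq U^*$ and $T\supseteq U+V$ with $|U|=tM$ and $|T|=(t+2)M$. Put $N=p/M$, which tends to $1/\tau$.

\subsubsection{A large Fourier coefficient}

Write $\int F=M^{-1}\sum_wF(w)$, and define
\[
H(w)=\frac{|(U+w)\cap T|}M,\qquad \phi(w)=\frac{|V\cap(V+w)|}M .
\]
Then $\int\phi=1$, and the mean of $H$ is $\bar H=t(t+2)/N$. Choose $\xi\ne0$ maximising $xz$, where $x=|\widehat U(\xi)|/M$ and $z=|\widehat T(\xi)|/M$. Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{parseval}
\int(H-\bar H)^2\le xz\,\sqrt{t(t+2)\Big(1-\frac tN\Big)\Big(1-\frac{t+2}N\Big)} .
\end{equation}
For $w\in V-V$ we have $(U\cup(U+w))+(V\cap(V-w))\subseteq T$. The Cauchy--Davenport theorem then gives
\begin{equation}\label{KK}
|(U+w)\setminus U|\le(2-\phi(w))M+1 .
\end{equation}

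\emph{Case (a).} Write $\bar H=3-s$, so that $0<s<3$. We have $H=6$ on $V$. By \eqref{KK},
\[
H(v+w)\ge4+\phi(w)-1/M\ge4\qquad(v\in V,\ w\in V-V).
\]
In particular $V+V-V$ is not the whole group. Let $E=(V+V-V)\setminus V$ and $e=|E|/M$. By Cauchy--Davenport, $e\ge2-o(1)$.

For $1\le j\le M$, put $P_j=\{w:M\phi(w)\ge j\}$. The set $V+P_j$ has at least $|P_j|-1$ points in $E$, and $H\ge4+(j-1)/M$ on it. Since $\sum_j|P_j|=M^2$, we get $\int_EH\ge4e+1-o(1)$. Now apply Cauchy--Schwarz on $V$, on $E$, and on the rest of the group:
\[
\int(H-\bar H)^2\ge(3+s)^2+\frac{((1+s)e+1)^2}e+\frac{(4+s+(1+s)e)^2}{N-1-e}-o(1).
\]
The right side increases with $e$ for $e\ge1$. As $N=48/(3-s)$, its value at $e=2$ is
\[
\frac{27}2+12s+3s^2+\frac{3(2+s)^2(3-s)}{13+s}>\frac{65}4+9s .
\]
To check this inequality, note that the last term on the left is at least $36/13$ when $s\le1$, while $3s^2\ge3$ when $s\ge1$. The square root in \eqref{parseval} equals $\sqrt{(3+s)(5+s)}\le3.9+2s$. Hence $xz\ge25/6$ for large $p$.

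\emph{Case (b).} Put $F(w)=|U\cap(U+w)|/M$ and $G(w)=|T\cap(T+w)|/M$. Then $\int H^2=\int FG$, $\int F=9$ and $\int G=25$.

For $w\in U-U$, the inclusion $(U\cap(U+w))+V\subseteq T\cap(T+w)$ gives $G(w)\ge F(w)+1-o(1)$. Consequently
\[
|U-U|\le(16+o(1))M,\qquad \int H^2\ge\int F^2+9-o(1).
\]
By \eqref{KK}, $F\ge1+\phi-o(1)$ on $V-V$. Use $F^2\ge3F-\frac94$ on $V-V$, and $F^2\ge F-\frac14$ on the rest of $U-U$. With $e=|V-V|/M$, this gives
\[
\int F^2\ge9+2(e+1)-\tfrac94e-\tfrac14(16-e)-o(1)=7-o(1).
\]
So the left side of \eqref{parseval} is at least $16-225/N-o(1)$. The square root is at most $\sqrt{15}\,(1-4/N)$. As $N>400$, we obtain $xz\ge4.02$ for large $p$.

\subsubsection{Rectification}

Pass to a subsequence along which $x$ and $z$ converge, and use the same letters for their limits. For $v\in V$, the difference $\widehat T(\xi)-\widehat{U+v}(\xi)$ is a sum of $2M$ unit vectors. If $\theta_v$ is the angle between its two terms, then
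\begin{equation}\label{angle}
(z-x)^2+2xz(1-\cos\theta_v)\le4+o(1).
\end{equation}
Since $xz>4$, two things follow. First, $x>\sqrt5-1$. Second, $\xi V$ lies in an interval with at most $(1/3-c)p$ elements, for some constant $c>0$.

We next use a variant of Freiman's half-circle lemma. \emph{If a finite measure on $\T$ has mass $m$ and first Fourier coefficient of modulus $y$, then some half-open arc of length $1/3$ has mass at most $(m-y)/3$.} We need it only for finitely supported measures. Rotate so that the coefficient is $y$. Let $\omega(\theta)$ be the mass of $[\theta-\frac16,\theta+\frac16)$, and let $\omega_0=\min\omega$. We have $\sum_{j=0}^2(\omega(\theta+j/3)-\omega_0)=m-3\omega_0$. For $|\theta|\le1/6$, the largest of the three numbers $\cos2\pi(\theta+j/3)$ is $\cos2\pi\theta$. Thus
\[
y\,\frac{\sin(\pi/3)}\pi=\int_\T(\omega(\theta)-\omega_0)\cos2\pi\theta\,d\theta\le(m-3\omega_0)\frac{\sin(\pi/3)}\pi,
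\]
as claimed.

Delete such an arc from $\xi U$. There remains a set $U'$ with
\[
|U'|\ge\Big(\frac{2t+x}3-o(1)\Big)M .
\]
The sets $U'$ and $\xi V$ lie in intervals with at most $p$ elements in total. They therefore lift to sets of integers whose sum has at most $(t+2)M$ elements.

In case (b), $|U'|>2.4M$ and $\sqrt{2.4}+\sqrt{1/2}>\sqrt5$. By (T2), $V$ lies in a progression with at most $2.6M+1$ terms, which proves \eqref{goal}.

In case (a), we first show that $V$ lies in a progression with at most $(1/4-c')p$ terms, for some constant $c'>0$.
\begin{itemize}
\item If $x>3/2$, then $\liminf|U'|/M>9/2$. As $\sqrt{9/2}+\sqrt{1/2}=\sqrt8$, (T2) applies. It gives a progression with at most $7M/2$ terms, and $7M/2<7p/32$.
\item If $x\le3/2$, then $z-x\ge\frac{25}9-\frac32=\frac{23}{18}$. By \eqref{angle}, $1-\cos\theta_v\le0.29<1-\cos(\pi/4)$ for large $p$, and the assertion follows directly.
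\end{itemize}
Now let $Lp$ be the number of terms of a shortest progression containing $V$. Dilate $U$ and $V$ so that this progression is an interval. By averaging, some interval with $Lp$ elements contains at most $6LM$ points of $U$. After deleting them, we can again lift the two sets to $\Z$. Since $6(1-L)\ge9/2+6c'$, (T2) applies and gives
\[
Lp\le8M-6(1-L)M+1 .
\]
Hence $L\le2/(N-6)+o(1)$. This is less than $1/5$, because $N\to1/\tau>16$. We have proved \eqref{goal}, and with it Proposition \ref{circle}. \qed

\section{Remarks}

\subsection{Optimality of Theorem \ref{main}}\label{opt}

\emph{The range of $\eps$.} For large $D$, take
\[
B=[0,b/2]\cup[D-b/2,D],\qquad A=\bigcup_{k=0}^{m-1}\big(k(D-b/2)+[0,a/m]\big).
\]
Then $\lambda(A+B)=a+f(m)$. The choices $m=K-1$ and $m=K+1$ give $\eps=\delta/(K-1)$ and $\eps=(1-\delta)/(K+1)$ respectively. Make the choice that gives the smaller value. The conclusion then fails, even under the weaker bound $b_++b_-\le(1+\eps)b$.

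Indeed, for $m=K+1$ the diameter of $A$ is too large. For $m=K-1$ we have $\delta<1/2$, and the intervals of $A$ have length $(K/2+\delta+\eps)b$. Since $b_\pm\le(1/2+\eps)b$, the intervals of $A_0+[0,\eps b]$ have length at most $((K-1)/2+2\delta+\eps)b$, which is smaller.

\medskip
\emph{The bound on $b_++b_-$.} Let $\eps>0$ satisfy \eqref{H1}. Put $\eta=2\eps b/(K+1)$, $r=(K+\delta+\eps)b$ and $\ell=\delta b-(K-1)\eta/2$. Then $\ell\ge\eta$. For $D\ge r+\eta$, take
\[
B=[0,b/2]\cup[b/2+\eta,\,b+\eta]\cup\{D\},\qquad
A=\bigcup_{k=1}^K\big((k-1)D+[0,(K-k)(b+\eta)+\ell]\big).
\]
The set $A+B$ consists of $[0,r]$ and $D+A$, so \eqref{def} holds. Here \eqref{C1} is an equality.

\medskip
\emph{The diameter condition.} In the last example take $D=r+\eta$, which is the case of equality in \eqref{H2}. Add the point $y=r-b/2$ to $A$. Since
\[
y+B=[r-b/2,r]\cup[D,D+b/2]\cup\{y+D\},
\]
the measure of the sum does not change.

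Condition \eqref{C1} forces $b_+=b+\eta$ and $b_-=0$. If $w+A_0+[0,\eps b]$ contains $A$, then $-K\eta\le w\le0$. Its first interval then ends at or before $r-b+(K-1)\eta$, and its second begins at or after $r-(K-1)\eta$. As $(K-1)\eta<b/2$, the point $y$ lies strictly between them. So the conclusion fails.

\medskip
\emph{The neighbourhood of $A_0$.} Riblet \cite{Ri} already observed that $[0,\eps b]$ cannot be shortened. One may take $B=[0,b]\cup\{D\}$ and $A=A_0\cup\{-\eps b\}$, with $b_+=b$ and $b_-=0$.

\subsection{Beyond the threshold: proof of Theorem \ref{second}}

Normalise as before. Then $r\le1/3$ and $b\le1/140$, and \eqref{layer} and \eqref{avg} hold.

\begin{lemma}\label{wide}
Let $0\le h\le b/3$ and $\beta=b+h$. If $\rho_k\ge\min(\alpha_k,h)$ for all $k\le K_A$, then $r\ge2a/m+(m+2)\beta/4$ for some integer $m\ge1$.
\end{lemma}

\begin{proof}
Let $j$ be the number of $k\le K_A$ with $\alpha_k\ge h$. By \eqref{layer},
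\[
\alpha_1+\dots+\alpha_j\le jr-j(j+1)\beta/2 .
\]
If $j=K_A$, take $m=2j$. Otherwise let $\Sigma=\sum_{k>j}\alpha_k$, so that $\Sigma\le\alpha_{K_A}+(K_A-j-1)b$. The last inequality in \eqref{layer} gives
\[
r\ge j\beta+(K_A-j)b+\Sigma+\alpha_{K_A}\ge j\beta+b+2\Sigma .
\]
Hence $2a\le(2j+1)r-j(j+2)\beta-b$. Since $b\ge3\beta/4$, we can take $m=2j+1$.
\end{proof}

As $r<R$, the lemma with $h=b/3$ provides a $k$ with $\rho_k<\min(\alpha_k,b/3)$. Proposition \ref{circle}(b) then gives an integer $n$ and a closed arc $J\supseteq n\tilde B$ with $\mu(J)<4b/3$.

Suppose that $n\tilde A_1+J=\T$. Enlarge $J$ to an open arc of length less than $4b/3$, and extract a minimal subcover. It has at least $3/(4b)$ members and covers each point at most twice. This gives $r\ge\mu(\tilde A_1+\tilde B)\ge3/8$, which is false.

So Lemma \ref{one} applies and $n=1$. Thus $B\subseteq B^*$, with $\beta=b_++b_-=b+h$ and $h<b/3$, and \eqref{holes} holds. Lemma \ref{wide} now gives $r\ge\beta/2+\sqrt{2a\beta}$. This is the second inequality of the theorem.

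For the first, note that $K_Ab\le r<R\le7a/3$. Therefore $\alpha_1\ge a/K_A>3b/7>h$. By \eqref{holes} and \eqref{avg},
\[
h\le\rho_1\le r-f(K_A)\le\eps b .
\]

Finally, let $m$ attain the minimum in $R$. For large $u$, take
\[
B=\{0,u,2u\}+[0,b/3],\qquad A=\{0,u,\dots,(m-1)u\}+[0,a/m].
\]
Then $r=R$, and any two intervals covering $B$ have total length at least $u$. \qed

\medskip
We have not tried to optimise the diameter condition in Theorem \ref{second}. Like Theorem \ref{riblet}, our theorems do not treat the case $\lambda(A)<\lambda(B)$.

\end{document}
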